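\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\minmorse}{\textsc{Min-Morse Matching}}
\newcommand{\MM}{\mathsf{MinMM}}
\newcommand{\MCS}{\mathsf{MinMCS}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\QP}{\mathbf{QP}}
\newcommand{\FPT}{\mathbf{FPT}}
\newcommand{\WP}{\mathbf{W[P]}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}

\title{Near-optimal inapproximability of Morse matching}
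\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in every dimension, the exponent of the best approximation ratio for \minmorse, the problem of minimizing the number of critical simplices of a complex with $n$ simplices.
Our first result is that on $2$-complexes the problem is $\NP$-hard to approximate within $n^{1-\eps}$, for every $\eps>0$.
The previous bound, due to Bauer and Rathod, was $2^{\log^{1-\eps}n}$ and assumed $\NP\not\subseteq\QP$.
Next, we show that the ratio $n^{1-\eps}$ is also out of reach for fixed-parameter algorithms, unless $\FPT=\WP$.
Finally, in dimension at least $3$ we prove $\NP$-hardness of approximation within $\Omega(n)$. This is optimal and confirms a conjecture of Bauer and Rathod.

The main tool for $2$-complexes is a monotone circuit of polynomial size that performs list recovery.
It also shows that finding a minimum weight satisfying assignment of a monotone circuit $C$ is $\NP$-hard to approximate within $|C|^{1-\eps}$.
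\end{abstract}

\section{Introduction}

A Morse matching on a simplicial complex pairs simplices with cofacets, subject to an acyclicity condition.
By Forman's discrete Morse theory~\cite{Forman}, the complex is homotopy equivalent to a cell complex with one cell for each unmatched, or \emph{critical}, simplex.
A matching with few critical simplices therefore compresses the complex, and such matchings are widely used to speed up homology computations~\cite{MN}.

On a complex with $n$ simplices, the empty matching is within a factor $n$ of the optimum.
How much better can an efficient algorithm do?
For $2$-complexes, Bauer and Rathod~\cite{BR21} achieved the ratio $O(n/\log n)$, and they ruled out the ratio $2^{\log^{1-\eps}n}$ unless $\NP\subseteq\QP$.
This leaves every exponent between $0$ and $1$ possible.
For higher dimensions they conjectured that no ratio $o(n)$ is achievable.
We show that the exponent for $2$-complexes is $1$, and we prove the conjecture.

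\subsection{Related work}

Joswig and Pfetsch~\cite{JP} derived the $\NP$-hardness of optimal Morse matching from the erasability problem of E\u{g}ecio\u{g}lu and Gonzalez~\cite{EG}.
In dimension at least $3$, Bauer and Rathod~\cite{BR19} obtained hardness within $n^{1-\eps}$ from Tancer's theorem that collapsibility is $\NP$-complete~\cite{Tancer}.
That approach is unavailable for $2$-complexes, whose collapsibility can be decided greedily.
Burton et al.~\cite{BLPS} proved that erasability is $\WP$-complete, and~\cite{BR21} excludes FPT approximation of the number of critical simplices within any function of the parameter.
For the treewidth parameterization, see Philip and V{\aa}gset~\cite{PV}.

The hardness results of~\cite{BR21} come from the minimum weight satisfiability problem for monotone circuits, $\MCS$.
Alekhnovich et al.~\cite{ABMP} proved hardness of $\MCS$ within $2^{\log^{1-\eps}n}$, and Dinur and Safra~\cite{DS} proved $\NP$-hardness within $2^{\log^{1-o(1)}n}$.
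To our knowledge, polynomial factors were previously known only under stronger hypotheses.
Charikar, Naamad and Wirth~\cite{CNW} obtained $|C|^{1/3-\eps}$ from a planted dense subgraph conjecture; see Chlamt\'a\v{c}, Makarychev and Vakilian~\cite{CMV} for algorithms and integrality gaps.
In the parameterized setting, Marx~\cite{Marx} excluded all ratios depending only on the parameter.
Guruswami, Lin, Ren and Zheng~\cite{GLRZ} recently extended his argument to ratios $n^{o(1)}$.
Umans~\cite{Umans} and Ta-Shma, Umans and Zuckerman~\cite{TUZ} proved polynomial inapproximability for a different problem, in which the circuit accepts a monotone set but may contain negations.

We use several ideas from these works.
Encoding witnesses by a disperser comes from~\cite{Umans,TUZ}.
Taking a conjunction over hash functions, one of which is injective on the relevant set, comes from~\cite{Marx}.
Recovering a string from short lists for its parts is familiar from sparse recovery, see for example~\cite{NPR}.
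Our $2$-dimensional gadget is a variant of the modified dunce hats of~\cite{BR19,BR21}.
Choosing truth values by $3$-dimensional collapses, and releasing the opposite values once the formula is verified, goes back to Malgouyres and Franc\'es~\cite{MF} and Tancer~\cite{Tancer}.

\subsection{The Morse matching problem}

In \minmorse{} ($\MM$), the input is a finite simplicial complex $K$, given by the list of its $n$ simplices.
The task is to find a Morse matching with as few critical simplices as possible.
We write $\mu(K)$ for the optimum.
A complex is collapsible exactly when $\mu(K)=1$.

\subsection{Our contributions}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Dimension & Assumption & Earlier work & This paper\\
\hline\hline
$2$ & $\PP\neq\NP$ & exact solution~\cite{JP} & $n^{1-\eps}$\\
\hline
$2$ & $\NP\not\subseteq\QP$ & $2^{\log^{1-\eps}n}$~\cite{BR21} & $n/2^{\log^{1/2+\eps}n}$\\
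\hline
$2$ & ETH & as above & $n/2^{O(\sqrt{\log n\log\log n})}$\\
\hline
$2$, in FPT time & $\FPT\neq\WP$ & $\rho(k)$~\cite{BR21} & $\rho(k)\,n^{1-\eps}$\\
\hline
$\ge3$ & $\PP\neq\NP$ & $n^{1-\eps}$~\cite{BR19} & $\Omega(n)$\\
\hline
\end{tabular}
\caption{Approximation ratios that are ruled out for $\MM$. Here $k$ is the standard parameter and $\rho$ is any computable function.}
\end{table}

In Section~\ref{sec:reduce}, we turn a monotone circuit with $M$ inputs and optimum $\omega$ into a $2$-complex of size about $M^s$ and optimum about $\omega^s$, for any $s$.
A difficulty is that a matching can bypass any gate at unit cost.
In~\cite{BR21} this is handled by replicating gates, which costs a polynomial factor that we cannot afford.
Instead, we arrange copies of the circuit along a de Bruijn graph.

In Section~\ref{sec:circuits}, we construct circuits whose optimum is either tiny or at least $M/2$.
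The key step is a direct reduction from 3SAT that does not use the PCP theorem.

In Section~\ref{sec:two}, we combine the two constructions and obtain the following for contractible $2$-complexes.
\begin{itemize}
\item It is $\NP$-hard to distinguish $\mu(K)\le n^{\eps}$ from $\mu(K)\ge n^{1-\eps}$ (Theorem~\ref{thm:np}). Under the Exponential Time Hypothesis (ETH), no ratio $n^{1-o(1)}$ is $\NP$-hard, so this is best possible (Remark~\ref{rem:optimal}).
\item Under ETH, no polynomial time algorithm achieves the ratio $n/2^{c\sqrt{\log n\log\log n}}$, for some constant $c$ (Theorem~\ref{thm:eth}).
\item It is $\WP$-hard to distinguish $\mu(K)\le k$ from $\mu(K)\ge n^{1-\eps}$ (Theorem~\ref{thm:fpt}).
\end{itemize}

In Section~\ref{sec:three}, we show that in each dimension $d\ge3$ it is $\NP$-hard to distinguish collapsible complexes from complexes with $\mu(K)=\Omega(n)$ (Theorem~\ref{thm:three}).
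Section~\ref{sec:end} describes the lower order gap that remains in dimension $2$.

Logarithms are to base $2$, and $[m]=\{1,\dots,m\}$.

\section{Topological preliminaries}

A \emph{discrete Morse function} on $K$ is a map $f\colon K\to\mathbb Z$ with two properties.
First, $f(\sigma)\le f(\tau)$ whenever $\sigma\subseteq\tau$.
Second, each nonempty level set is either a single simplex, called \emph{critical}, or a pair consisting of a simplex and one of its facets.
The pairs form a \emph{Morse matching}.
If there are $c_j$ critical simplices of dimension $j$, then
\begin{equation}\label{eq:euler}
c_0\ge1\qquad\text{and}\qquad\sum_j(-1)^jc_j=\chi(K).
\end{equation}

If a simplex $\sigma$ is properly contained in exactly one simplex $\tau$, then $\sigma$ is \emph{free}, and removing both is the \emph{collapse} $(\sigma,\tau)$.
Suppose that $K$ can be emptied by collapses and $t$ deletions of maximal simplices.
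Numbering the steps in reverse order gives a discrete Morse function, so $\mu(K)\le t$.

All our lower bounds on $\mu$ rest on the following obstruction.

\begin{definition}
A nonempty set $L$ of triangles is \emph{locked} if no edge lies in exactly one triangle of $L$.
\end{definition}

\begin{lemma}\label{lem:locked}
For every discrete Morse function, every locked set contains a triangle that is critical or paired with a tetrahedron.
\end{lemma}
\begin{proof}
Let $\tau\in L$ maximize $f$, and suppose that $\tau$ is paired with an edge $e$.
Some other triangle $\tau'\in L$ contains $e$, so $f(\tau')\ge f(e)=f(\tau)$.
Equality is impossible, since that level set is $\{e,\tau\}$.
This contradicts the choice of $\tau$.
\end{proof}

\section{Algorithmic preliminaries}

\subsection{Complexity assumptions}

The class $\QP$ consists of the problems solvable in time $2^{\log^{O(1)}n}$.
ETH~\cite{IP} implies that 3SAT on $\nu$ variables cannot be solved in time $2^{o(\nu)}$.
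An FPT algorithm runs in time $g(k)\,n^{O(1)}$, where $k$ is the parameter and $g$ is computable.
Section~\ref{sec:three} uses the following form of the PCP theorem.

\begin{theorem}[Feige~\cite{Feige}]\label{thm:pcp}
Consider formulas in which each clause has three literals and each variable occurs in five clauses.
For some $\eta>0$, it is $\NP$-hard to distinguish satisfiable formulas from those in which every assignment violates at least an $\eta$ fraction of the clauses.
\end{theorem}

\subsection{Circuits}

A \emph{circuit} $C$ is acyclic and consists of inputs, and-gates and or-gates.
Each gate has two operands, which may coincide.
One gate is the output, and it is not an operand of any gate.
The size $|C|$ counts inputs and gates.
We identify an assignment with its set of true inputs.
We write $\omega(C)$ for the least size of a satisfying assignment, and $\MCS$ is the problem of finding such an assignment.
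Deciding whether $\omega(C)\le k$ is $\WP$-complete for the parameter $k$~\cite[Theorem~3.14]{FG}.

When describing a circuit we allow large fan-in and constants.
Large gates are replaced by trees and constants are propagated away.
Every circuit we describe rejects the empty assignment.
To keep it from being constant, we tacitly take its disjunction with the conjunction of all inputs.
This affects $\omega$ only if the circuit was unsatisfiable, in which case $\omega$ becomes the number of inputs.

\subsection{Hashing, expanders and dispersers}

Identify $w\in\F_2^\nu$ with the polynomial $w(Y)=\sum_jw_jY^{j-1}$.
For a power of two $Q$ and $r\in\F_Q$, let $H_r(w)=w(r)$.
This map is $\F_2$-linear.

\begin{lemma}\label{lem:hash}
If $Q\ge\nu T^2$, then for every set of at most $T$ vectors in $\F_2^\nu$, some $H_r$ is injective on that set.
\end{lemma}
\begin{proof}
Each of the fewer than $T^2$ pairs of vectors collides for fewer than $\nu$ values of $r$.
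\end{proof}

\begin{theorem}[Guruswami, Umans, Vadhan~{\cite[Theorem~3.3]{GUV}}]\label{thm:guv}
Let $\Phi\in\F_q[Y]$ be irreducible of degree $\nu$, and let $h,\ell$ be positive integers.
For $y\in\F_q$ and a polynomial $w$ of degree less than $\nu$, put
\[
\Gamma_y(w)=\bigl((w^{h^j}\bmod\Phi)(y)\bigr)_{j=0}^{\ell-1}\in\F_q^\ell .
\]
Then every set $X$ of at most $h^\ell$ such polynomials satisfies
\[
\bigl|\{(y,\Gamma_y(w)):y\in\F_q,\ w\in X\}\bigr|\ge\bigl(q-(\nu-1)(h-1)\ell\bigr)\,|X|.
\]
\end{theorem}

We take $q$ and $h$ to be powers of two.
Then $\Gamma_y$ is $\F_2$-linear, as observed by Cheraghchi~\cite{Cheraghchi}, and $\Phi$ can be found in deterministic polynomial time~\cite{Shoup}.

\begin{theorem}[Zuckerman~{\cite[Theorem~1.9]{Zuckerman}}]\label{thm:disperser}
There are an absolute integer constant $\kappa\ge1$ and an algorithm with the following behavior.
The input consists of $\delta,\sigma\in(0,\frac12]$ and powers of two $N$ and $M\le N^{\delta^\kappa}$, with $N$ large in terms of $\delta$.
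In time $N^{O(1)}$, the algorithm outputs a bipartite graph with $N$ left vertices and $M$ right vertices such that
\begin{enumerate}
\item each left vertex has between $1$ and $D=\delta^{-\kappa}\lceil\log N/\log(1/\sigma)\rceil$ neighbors, and
\item each set of at least $N^\delta$ left vertices has at least $\sigma M$ neighbors.
\end{enumerate}
\end{theorem}

The freedom to choose a smaller $M$ comes from discarding output bits of Zuckerman's disperser.
We need the dependence on $\delta$ only for Theorem~\ref{thm:fpt}; elsewhere $\delta=\frac15$ and $\sigma=\frac12$.

The next fact follows by applying the expander mixing lemma to a power of an explicit expander; see~\cite{HLW}.

\begin{lemma}\label{lem:expander}
Fix $\lambda>0$. In time polynomial in $m$, one can construct a graph on $[m]$ of bounded degree, possibly with loops, that has an edge between any two sets $S,U$ with $|S||U|>\lambda^2m^2$.
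\end{lemma}

\section{Reducing $\MCS$ to $\MM$}\label{sec:reduce}

The goal of this section is the following statement.

\begin{proposition}\label{prop:reduce}
Let $C$ be a circuit with $M\ge2$ inputs, and let $s\ge1$.
In time polynomial in $M^s|C|$, one can construct a contractible $2$-complex $K$ with $n$ simplices such that $M^s\le n=O(M^s|C|)$ and
\[
2\bigl(\omega(C)/s\bigr)^s+1\ \le\ \mu(K)\ \le\ 2\,\omega(C)^s+1 .
\]
\end{proposition}

\subsection{The building block}

Let $\gamma=v_0v_1\cdots v_{l-1}v_0$ be a closed edge walk of length $l\ge3$ in a simplicial complex.
It may repeat edges and backtrack.
To \emph{attach a disk along $\gamma$}, add new vertices $u_0,\dots,u_{l-1},u_*$ and the triangles
\[
v_iv_{i+1}u_i,\qquad v_{i+1}u_iu_{i+1},\qquad u_iu_{i+1}u_*\qquad(i\in\mathbb Z/l),
\]
together with their faces.
This adds $8l+1$ simplices, and topologically it attaches a $2$-cell along $\gamma$.
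Each new edge lies in exactly two triangles of the disk.
Each old edge lies in one triangle of the disk for each time that $\gamma$ traverses it.

The triangles of the disk are connected to each other across new edges.
Hence, once one triangle has been removed, the others can be collapsed along a spanning tree of this adjacency graph, using only new edges.
We call this \emph{erasing} the disk.

\subsection{Construction of the complex $K(\cN)$}\label{sec:complex}

\begin{definition}
A \emph{network} $\cN$ is a finite set of nodes in which each node $x$ has two \emph{bodies} $B_x^0$ and $B_x^1$, which are sets of nodes.
A set $W$ of nodes is \emph{closed} if it contains $x$ whenever it contains $B_x^0$ or $B_x^1$.
The \emph{closure} of $A$ is the least closed set containing $A$, and $A$ \emph{generates} $\cN$ if its closure contains all nodes.
We write $g(\cN)$ for the least size of a generating set.
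\end{definition}

Start with a base vertex $o$.
For each node $x$, add vertices $p_x,q_x^0,q_x^1$ and the two paths $\pi_x^i=o\,q_x^i\,p_x$, for $i=0,1$.
Then attach, for each node $x$, a disk $\Delta_x$ along the walk
\[
\gamma_x=\pi_x^0\,\overline{\pi_x^1}\prod_{(y,i)\,:\,x\in B_y^i}\pi_y^i\,\overline{\pi_y^i}.
\]
Here a bar denotes reversal, and the factors are taken in any order.
Call the result $K(\cN)$.
Its size is linear in the number of nodes plus the total size of the bodies.

The initial graph is a wedge of the cycles $\pi_x^0\overline{\pi_x^1}$, and $\gamma_x$ is homotopic to the cycle of $x$.
So $K(\cN)$ is contractible.
For a set $Y$ of nodes, each edge of $\pi_y^i$ lies in exactly
\begin{equation}\label{eq:count}
\mathbf 1[y\in Y]+2\,|B_y^i\cap Y|
\end{equation}
triangles of the disks $\Delta_x$ with $x\in Y$.

\begin{lemma}\label{lem:network}
$\mu(K(\cN))=2g(\cN)+1$.
\end{lemma}
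\begin{proof}
Let $A$ be a generating set.
For each $x\in A$, delete one triangle of $\Delta_x$ and erase the rest of that disk.
Order the other nodes so that each node $y$ has a body $B_y^i$ consisting of members of $A$ and earlier nodes.
When we reach $y$, the edge $oq_y^i$ is free by~\eqref{eq:count}, so we can collapse it and erase $\Delta_y$.
What remains is a connected graph of Euler characteristic $1-|A|$.
Delete the $|A|$ edges outside a spanning tree, collapse the tree, and delete the last vertex.
This uses $2|A|+1$ deletions in total.

Conversely, take a discrete Morse function, and let $A$ be the set of nodes whose disk contains a critical triangle.
Let $Y$ be the complement of the closure of $A$.
If $y\in Y$, then both bodies of $y$ meet $Y$.
So~\eqref{eq:count} is at least $3$ for $y\in Y$, and it is even for $y\notin Y$.
If $Y$ were nonempty, the triangles of its disks would form a locked set with no critical triangle, contradicting Lemma~\ref{lem:locked}.
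Hence $A$ generates $\cN$, and $c_2\ge g(\cN)$.
By~\eqref{eq:euler}, we get $c_0+c_1+c_2=2(c_0+c_2)-1\ge2g(\cN)+1$.
\end{proof}

\subsection{Construction of the network $\cN(C,s)$}

Let $\Sigma$ be the set of inputs of $C$, viewed as an alphabet.
For every word $v=v_1\cdots v_s\in\Sigma^s$, take a copy $C_v$ of the gates of $C$, and give the name $v$ to its output gate.
In $C_v$, replace each input $b\in\Sigma$ by the gate named $b\,v_1\cdots v_{s-1}$.
We call this word the \emph{$b$-predecessor} of $v$.

The nodes of $\cN(C,s)$ are the gates of all the copies.
An or-gate with operands $y,z$ has the bodies $\{y\}$ and $\{z\}$.
For an and-gate with operands $y,z$, both bodies are $\{y,z\}$.
There are between $M^s$ and $M^s|C|$ nodes.
In view of Lemma~\ref{lem:network}, the next two lemmas prove Proposition~\ref{prop:reduce}.

\subsection{Forward direction}

\begin{lemma}
$g(\cN(C,s))\le\omega(C)^s$.
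\end{lemma}
\begin{proof}
Let $S\subseteq\Sigma$ satisfy $C$.
We claim that the closure of $S^s$ contains $S^{s-j}\Sigma^j$ for $j=0,\dots,s$.
If $v\in S^{s-j-1}\Sigma^{j+1}$ and $b\in S$, then the $b$-predecessor of $v$ lies in $S^{s-j}\Sigma^j$.
By induction on $j$, the inputs of $C_v$ that lie in the closure form a satisfying assignment, so $v$ lies in the closure too.
Thus the closure contains all words, and therefore all gates.
\end{proof}

\subsection{Backward direction}

\begin{lemma}
$g(\cN(C,s))\ge(\omega(C)/s)^s$.
\end{lemma}
\begin{proof}
Put $\theta=\omega(C)/s$, and let $A$ be a set of fewer than $\theta^s$ nodes.
We define \emph{heavy} words by downward induction on the length.
A word $v$ of length $s$ is heavy if $A$ contains a gate of $C_v$.
A shorter word $u$ is heavy if $bu$ is heavy for at least $\theta$ letters $b$.
By induction, there are fewer than $\theta^j$ heavy words of length $j$.
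In particular, the empty word is not heavy.

Let $W\subseteq\Sigma^s$ consist of the words that have a heavy prefix, possibly the whole word.
Since $\theta/M\le1/s$, we have
\[
|W|<\sum_{j=1}^s\theta^jM^{s-j}\le M^s .
\]

Consider a word $v\notin W$.
Its $b$-predecessor lies in $W$ only if $b\,v_1\cdots v_j$ is heavy for some $j\in\{0,\dots,s-1\}$.
Since $v_1\cdots v_j$ is not heavy, each $j$ accounts for fewer than $\theta$ letters $b$.
So the set $S_v$ of letters $b$ whose predecessor lies in $W$ has size less than $s\theta=\omega(C)$, and $C$ rejects $S_v$.

Now let $W'$ contain all gates of $C_v$ for $v\in W$, and the gates of $C_v$ that evaluate to $1$ on $S_v$ for $v\notin W$.
The words in $W'$ are exactly those in $W$.
Hence $W'$ is closed, contains $A$, and omits some word.
So $A$ does not generate the network.
\end{proof}

\section{Hardness results for $\MCS$}\label{sec:circuits}

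\subsection{A monotone circuit for list recovery}

\begin{proposition}\label{prop:list}
Let $\varphi$ be a 3-CNF formula on $\nu\ge3$ variables, and let $\ell\ge1$.
Let $h$ be the least power of two with $h\ge\nu\ell$, and let $T=h^\ell$.
In time $T^{O(1)}$, one can construct a circuit $C$ with at most $T^5$ inputs such that
\begin{enumerate}
\item if $\varphi$ is satisfiable, then $\omega(C)\le h^3$;
\item otherwise, $\omega(C)>T$.
\end{enumerate}
\end{proposition}

The intended input encodes every prefix of a satisfying assignment of $\varphi$.
An input of size at most $T$ is consistent with fewer than $T$ prefixes of each length.
The circuit keeps track of these prefixes through their hash values.
It cannot know which hash function is injective on them, so it takes a conjunction over all hash functions.

\paragraph{Linear maps.}
We may assume that $\varphi$ has at least one and at most $8\nu^3$ clauses.
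View truth assignments as vectors in $\F_2^\nu$, with standard basis $e_1,\dots,e_\nu$.
Put $q=h^2$ and $Q=hT^2$.
Let $\Lambda$ be the following list of $\F_2$-linear maps on $\F_2^\nu$:
\begin{itemize}
\item the maps $\Gamma_y$ of Theorem~\ref{thm:guv}, for $y\in\F_q$;
\item the hash functions $H_r$, for $r\in\F_Q$;
\item for each clause $j$, the projection $R_j$ to the three variables of that clause.
\end{itemize}
There are $O(T^3)$ maps, and each codomain has at most $T^3$ elements.

\paragraph{Inputs and lists.}
The inputs are $\xi(i,y,a)$ for $i\in[\nu]$, $y\in\F_q$ and $a\in\F_q^\ell$.
Their number $\nu h^2T^2$ is greater than $T$ and at most $T^5$.
An assignment to the inputs determines lists $\cL_0=\{0\}$ and
\[
\cL_i=\bigl\{w\in\cL_{i-1}+\{0,e_i\}\ :\ \xi(i,y,\Gamma_y(w))=1\text{ for all }y\in\F_q\bigr\}.
\]

\begin{lemma}\label{lem:short}
If at most $T$ inputs are true, then $|\cL_i|<T$ for every $i$.
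\end{lemma}
\begin{proof}
This is clear for $i=0$.
We have $q-(\nu-1)(h-1)\ell\ge h^2-h(h-1)=h$.
By Theorem~\ref{thm:guv}, any $T$ members of $\cL_i$ would force at least $hT>T$ inputs to be true.
\end{proof}

\paragraph{Gates.}
For $0\le i\le\nu$, maps $\lambda,\lambda'\in\Lambda$, and values $a,a'$ in their codomains, we define a gate $P_i(\lambda,a;\lambda',a')$.
For $i=0$, it is the constant $1$ if $a$ and $a'$ are both zero, and the constant $0$ otherwise.
For $i\ge1$, $r,t\in\F_Q$ and $\beta\in\F_2$, we abbreviate
\[
S_i(r,t,\beta;\lambda,a)=P_{i-1}\bigl(H_r,t;\,\lambda,\,a-\beta\lambda(e_i)\bigr)
\]
and set
\begin{align*}
G_i(r,t,\beta)&=\bigwedge_{y\in\F_q}\ \bigvee_{a\in\F_q^\ell}\Bigl(S_i(r,t,\beta;\Gamma_y,a)\wedge\xi(i,y,a)\Bigr),\\
P_i(\lambda,a;\lambda',a')&=\bigwedge_{r\in\F_Q}\ \bigvee_{t\in\F_Q,\ \beta\in\F_2}\Bigl(G_i(r,t,\beta)\wedge S_i(r,t,\beta;\lambda,a)\wedge S_i(r,t,\beta;\lambda',a')\Bigr).
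\end{align*}
The output of $C$ is
\[
\bigwedge_{r\in\F_Q}\ \bigvee_{t\in\F_Q}\ \bigwedge_{\text{clauses }j}\ \bigvee_{a\text{ satisfying }j}P_\nu(H_r,t;R_j,a).
\]
The circuit is monotone and has size $T^{O(1)}$.

\begin{lemma}\label{lem:invariant}
Fix an assignment to the inputs, and let $0\le i\le\nu$.
\begin{enumerate}
\item[(a)] If $w\in\cL_i$, then $P_i(\lambda,\lambda(w);\lambda',\lambda'(w))=1$ for all $\lambda,\lambda'\in\Lambda$.
\item[(b)] If at most $T$ inputs are true and $P_i(\lambda,a;\lambda',a')=1$, then some $w\in\cL_i$ has $\lambda(w)=a$ and $\lambda'(w)=a'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims hold for $i=0$. We proceed by induction.

For (a), write $w=u+\beta e_i$ with $u\in\cL_{i-1}$.
Given $r$, choose $t=H_r(u)$.
By linearity and the inductive hypothesis, $S_i(r,t,\beta;\psi,\psi(w))=1$ for every $\psi\in\Lambda$.
Taking $\psi=\Gamma_y$ for each $y$ shows that $G_i(r,t,\beta)=1$.
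Taking $\psi=\lambda$ and $\psi=\lambda'$ then gives the claim.

For (b), use Lemmas~\ref{lem:hash} and~\ref{lem:short} to choose $r$ such that $H_r$ is injective on $\cL_{i-1}$.
Choose $t$ and $\beta$ that satisfy the disjunction in $P_i$ belonging to this $r$.
By the inductive hypothesis, for each true gate $S_i(r,t,\beta;\psi,b)$ there is $u\in\cL_{i-1}$ with
\[
H_r(u)=t\qquad\text{and}\qquad\psi(u+\beta e_i)=b .
\]
By injectivity, the vector $u$ is the same for all these gates.
Put $w=u+\beta e_i$.
Then $\lambda(w)=a$ and $\lambda'(w)=a'$.
Moreover, $G_i(r,t,\beta)=1$ gives $\xi(i,y,\Gamma_y(w))=1$ for every $y$, so $w\in\cL_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:list}]
Suppose that $w$ satisfies $\varphi$, and let $w^{(i)}=\sum_{j\le i}w_je_j$.
Make the inputs $\xi(i,y,\Gamma_y(w^{(i)}))$ true, for all $i$ and $y$.
There are $\nu q\le h^3$ of them, and $w\in\cL_\nu$.
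By Lemma~\ref{lem:invariant}(a), the choices $t=H_r(w)$ and $a=R_j(w)$ satisfy the output.

Conversely, suppose that $C$ accepts an assignment of size at most $T$.
Choose $r$ such that $H_r$ is injective on $\cL_\nu$, and choose $t$ that satisfies the corresponding disjunction of the output.
By Lemma~\ref{lem:invariant}(b), each clause is satisfied by some $w\in\cL_\nu$ with $H_r(w)=t$.
There is only one such $w$, so it satisfies $\varphi$.
\end{proof}

\subsection{Reducing the number of inputs}

For Proposition~\ref{prop:reduce} to give the exponent $1$, the larger optimum must be close to the number of inputs.
A disperser arranges this, as in~\cite{Umans,TUZ}.

\begin{lemma}\label{lem:dense}
Let $\delta,\sigma,N,M,D$ be as in Theorem~\ref{thm:disperser}, and let $C$ be a circuit with at most $N$ inputs.
In time polynomial in $N+|C|$, one can construct a circuit $C'$ with $M$ inputs and size $O(|C|+ND)$ such that $\omega(C')\le D\,\omega(C)$, and such that $\omega(C)\ge N^\delta$ implies $\omega(C')\ge\sigma M$.
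\end{lemma}
\begin{proof}
Regard the inputs of $C$ as left vertices of the disperser, and replace each by the conjunction of its neighbors.
The right vertices are the inputs of $C'$.
The neighborhood of a satisfying assignment of $C$ satisfies $C'$, which gives the upper bound.
A set of fewer than $\sigma M$ right vertices contains the whole neighborhood of fewer than $N^\delta$ left vertices, which gives the lower bound.
\end{proof}

\begin{proposition}\label{prop:dense}
Let $\varphi$ be a 3-CNF formula on $\nu$ variables, with $\nu$ large, and let $1\le s\le\nu$.
In time $\nu^{O(s)}$, one can construct a circuit $C$ with $M=\nu^{\Theta(s)}$ inputs such that $\omega(C)\le\nu^{O(1)}$ if $\varphi$ is satisfiable, and $\omega(C)\ge M/2$ otherwise.
All implied constants are absolute.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:list} with $\ell=s$, so that $\nu\le h\le\nu^3$ and $T=h^s$.
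Then apply Lemma~\ref{lem:dense} with $N=T^5$, $\delta=\frac15$ and $\sigma=\frac12$, taking $M$ as large as permitted.
We have $M=\nu^{\Theta(s)}$ and $D=O(s\log\nu)$, so $h^3D=\nu^{O(1)}$.
\end{proof}

\begin{corollary}
For every $\eps>0$, it is $\NP$-hard to approximate $\MCS$ within $|C|^{1-\eps}$.
\end{corollary}
\begin{proof}
We use the self-composition of~\cite{ABMP}.
Take the circuit of Proposition~\ref{prop:dense}, and arrange copies of it in an $M$-ary tree of depth $s$, each input being the output of a child copy.
The result has size $M^s\nu^{O(s)}$ and optimum $\omega(C)^s$, which is at most $\nu^{O(s)}$ or at least $(M/2)^s$.
Since $M^s=\nu^{\Theta(s^2)}$, a large constant $s$ suffices.
\end{proof}

\subsection{A parameterized gap}

The next lemma is Marx's construction~\cite{Marx}, with parameters like those in~\cite{GLRZ}.
We include the short proof.

\begin{lemma}\label{lem:marx}
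Let $C$ be a circuit, let $k\ge2$, and let $N\ge|C|$ be a power of two that is large in terms of $k$.
In time $N^{O(1)}$, one can construct a circuit $C'$ with $N$ inputs and size at most $N^5$ such that $\omega(C')\le k$ if $\omega(C)\le k$, and $\omega(C')>N^{1/k}$ otherwise.
\end{lemma}
\begin{proof}
Add unused inputs, so that the inputs are indexed by $\F_2^\nu$ with $\nu=\log N$.
Let $T=\lfloor N^{1/k}\rfloor$, and let $Q$ be the least power of two with $Q\ge\nu T^2$.
Define
\[
C'(A)=\bigwedge_{r\in\F_Q}\ \bigvee_{Y\subseteq\F_Q,\ |Y|=k}C\bigl(A\cap H_r^{-1}(Y)\bigr).
\]
The size is $O(Q^{k+1}N)=O((2\nu)^{k+1}N^4)$, which is at most $N^5$ for large $N$.
A satisfying assignment of $C$ of size at most $k$ also satisfies $C'$.
If $C'$ accepts a set $A$ with $|A|\le T$, choose $r$ such that $H_r$ is injective on $A$.
Then $C$ accepts a subset of $A$ of size at most $k$.
\end{proof}

\section{Hardness results for $2$-complexes}\label{sec:two}

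\begin{proposition}\label{prop:master}
There is a constant $c$ with the following property.
Let $\varphi$ be a 3-CNF formula on $\nu$ variables, with $\nu$ large, and let $1\le s\le\nu$.
In time $\nu^{O(s^2)}$, one can construct a contractible $2$-complex $K$ with $n$ simplices, where $\nu^{s^2/c}\le n\le\nu^{cs^2}$, such that
\begin{enumerate}
\item if $\varphi$ is satisfiable, then $\mu(K)\le\nu^{cs}$;
\item otherwise, $\mu(K)\ge n/\nu^{cs}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:reduce} to the circuit of Proposition~\ref{prop:dense}, with the same $s$.
Then $M^s\le n\le M^s\nu^{O(s)}$ and $M^s=\nu^{\Theta(s^2)}$.
In the first case, $\mu(K)\le\nu^{O(s)}$.
In the second case, $\mu(K)\ge M^s/(2s)^s\ge n/\nu^{O(s)}$.
\end{proof}

\begin{theorem}\label{thm:np}
For every $\eps\in(0,\frac12)$, it is $\NP$-hard to distinguish contractible $2$-complexes with $\mu(K)\le n^\eps$ from those with $\mu(K)\ge n^{1-\eps}$.
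Consequently, for every $\eps>0$, approximating $\MM$ on $2$-complexes within $n^{1-\eps}$ is $\NP$-hard.
\end{theorem}
\begin{proof}
In Proposition~\ref{prop:master} we have $\nu^{cs}\le n^{c^2/s}$.
Take a constant $s\ge c^2/\eps$.
\end{proof}

\begin{theorem}\label{thm:eth}
Consider polynomial time algorithms for $\MM$ on contractible $2$-complexes.
\begin{enumerate}
\item Unless $\NP\subseteq\QP$, none achieves the ratio $n/2^{\log^{1/2+\eps}n}$, for any $\eps>0$.
\item There is a constant $c'$ such that, under ETH, none achieves the ratio $n/2^{c'\sqrt{\log n\log\log n}}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:master}, an algorithm with ratio below $n/2^{2cs\log\nu}$ decides 3SAT in time $2^{O(s^2\log\nu)}$.
Here $\log n=\Theta(s^2\log\nu)$.

For the first claim, take $s=\lceil\log^a\nu\rceil$ with a large constant $a$.
The running time is quasi-polynomial, and $s\log\nu=O\bigl((\log n)^{(a+1)/(2a+1)}\bigr)$.
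For the second claim, take $s=\lceil\nu^{1/3}\rceil$.
The running time is $2^{o(\nu)}$, and $s\log\nu=\Theta(\sqrt{\log n\log\log n})$.
\end{proof}

\begin{remark}\label{rem:optimal}
On a $2$-complex, an optimal matching can be found in time $n^{O(\mu(K))}$, by guessing the critical triangles and collapsing greedily; see~\cite{JP,Tancer}.
If $\mu(K)>t$, then every matching is an $(n/t)$-approximation.
So the ratio $n/t$ is achievable in time $n^{O(t)}$.
If this ratio were $\NP$-hard for some $t=n^{o(1)}$, then 3SAT could be solved in time $2^{\nu^{o(1)}}$.
Under ETH, Theorem~\ref{thm:np} is therefore best possible as an $\NP$-hardness result.
\end{remark}

\begin{theorem}\label{thm:fpt}
For every $\eps\in(0,1)$, it is $\WP$-hard, with parameter $k$, to distinguish contractible $2$-complexes with $\mu(K)\le k$ from those with $\mu(K)\ge n^{1-\eps}$.
Moreover, let $\rho$ be any computable function.
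Unless $\FPT=\WP$, no FPT algorithm finds a matching with at most $\rho(k)\,n^{1-\eps}$ critical simplices on every $2$-complex with $\mu(K)\le k$.
\end{theorem}
\begin{proof}
We may assume that $\eps$ is rational. Put $\alpha=\eps/4$.
We reduce from deciding whether $\omega(C)\le k$, with $k\ge2$.
Let $N$ be the least power of two that exceeds both $|C|$ and a sufficiently large computable function of $k$.

Apply Lemma~\ref{lem:marx}.
Then apply Lemma~\ref{lem:dense} with $\delta=1/k$, with $M$ as large as permitted, and with $\sigma=M^{-\alpha}$.
Since $M\ge N^{1/(2k^\kappa)}$, we have $D\le k^\kappa\lceil2k^\kappa/\alpha\rceil$.
We obtain a circuit with $M$ inputs and size at most $N^6$.
Its optimum is at most $kD$ if $\omega(C)\le k$, and at least $M^{1-\alpha}$ otherwise.

Apply Proposition~\ref{prop:reduce} to this circuit, with the least $s$ such that $M^{\alpha s}\ge N^7$.
Then $s\le\lceil14k^\kappa/\alpha\rceil$ and $M^s\le N^{7/\alpha+1}$.
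So the construction takes time $N^{O(1/\alpha)}$, and $N\le n\le M^{(1+\alpha)s}$.

If $\omega(C)\le k$, then $\mu(K)\le2(kD)^s+1\le k'$, where $k'$ is a computable function of $k$.
Otherwise, since $s\le M^\alpha$ for large $N$,
\[
\mu(K)\ge\bigl(M^{1-\alpha}/s\bigr)^s\ge M^{(1-2\alpha)s}\ge n^{1-3\alpha}.
\]
For $N$ large in terms of $k$, this exceeds both $k'$ and $\max\{1,\rho(k')\}\,n^{1-\eps}$.
Both claims follow.
\end{proof}

\section{Hardness results in higher dimensions}\label{sec:three}

\begin{theorem}\label{thm:three}
There is a constant $\zeta>0$ such that, for every fixed $d\ge3$, it is $\NP$-hard to distinguish collapsible $d$-complexes from contractible $d$-complexes with $\mu(K)>\zeta n$.
In particular, unless $\PP=\NP$, $\MM$ on $d$-complexes has no approximation algorithm with ratio $\zeta n$.
\end{theorem}

We first treat $d=3$.
A small ball for each variable forces a choice of truth value.
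The choice is released once a few clauses, its guards, have been verified.
The guards are chosen by an expander, so that a few critical simplices cannot set off a chain of releases.

\subsection{Construction of the complex $K_\varphi$}

Let $\varphi$ be a formula as in Theorem~\ref{thm:pcp}.
Index its clauses by $[m]$ and its variables by $[\nu]$, where $\nu=3m/5$.
We may assume that $m\ge20/\eta$.
Take the graph of Lemma~\ref{lem:expander} with $\lambda=\eta/10$.
Clause $j$ \emph{guards} variable $i$ if $ij$ is an edge of this graph.

Define a network as follows.
Each of the $2\nu$ literals $x$ is a node, with bodies $B_x^0=\emptyset$ and $B_x^1=\{x\}$.
A clause $j$ with literals $x,x',x''$ gives two nodes: a node $a_j$ with bodies $\{x\}$ and $\{x'\}$, and a node $b_j$ with bodies $\{a_j\}$ and $\{x''\}$.
We build $K_\varphi$ from this network as in Section~\ref{sec:complex}, with three changes.
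\begin{enumerate}
\item For each literal $x$, the path $\pi_x^0$ is the single edge $op_x$.
\item For each variable $i$, with literals $x$ and $\bar x$, add vertices $y_i,z_i$ and the tetrahedra
\[
o\,y_i\,p_x\,p_{\bar x},\qquad y_i\,z_i\,p_x\,p_{\bar x},\qquad z_i\,o\,p_x\,p_{\bar x},
\]
with their faces. They form a ball $J_i$. We call the cycle $E_i=o\,y_i\,z_i\,o$ its \emph{equator}.
\item Append $E_i\overline{E_i}$ to the walk $\gamma_{b_j}$, for each variable $i$ that is guarded by $j$.
\end{enumerate}
The balls meet only in $o$, and the appended walks are null-homotopic.
So $K_\varphi$ is contractible, as before.
It has $n=\Theta(m)$ simplices.
Formula~\eqref{eq:count} still counts the triangles of the disks on each edge of $\pi_y^i$.

\subsection{Forward direction}

\begin{lemma}\label{lem:threeforward}
If $\varphi$ is satisfiable, then $K_\varphi$ is collapsible.
\end{lemma}
\begin{proof}
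Fix a satisfying assignment.
For a variable $i$, write $y=y_i$ and $z=z_i$.
Let $p$ and $p'$ be the vertices $p_x$ of its true and its false literal, respectively.

\emph{Step 1: Choose the truth values.}
In each ball, perform the collapses
\[
(oyp,\,oypp'),\quad(yzp,\,yzpp'),\quad(zop,\,zopp'),\quad(yp,\,ypp'),\quad(zp,\,zpp'),\quad(pp',\,opp').
\]
These are valid because no disk uses the edges $yp$, $zp$ or $pp'$.
The ball is reduced to the edge $op$ and the cone over $E_i$ with apex $p'$.
Now $op$ is free, so we collapse it and erase the disk of the true literal.

\emph{Step 2: Verify the clauses.}
We erase every disk $\Delta_{b_j}$, using~\eqref{eq:count} as in Lemma~\ref{lem:network}.
If the third literal of clause $j$ is true, this is possible at once.
Otherwise one of the first two literals is true, and we erase $\Delta_{a_j}$ first.

\emph{Step 3: Release the false literals.}
No remaining disk uses an edge of an equator.
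In each ball, perform the collapses $(oy,\,oyp')$, $(yp',\,yzp')$ and $(zp',\,zop')$.
Now $op'$ is free, so we collapse it and erase the disk of the false literal.
Then we erase the remaining disks $\Delta_{a_j}$.

What is left is a contractible graph, that is, a tree, and it collapses to a point.
\end{proof}

\subsection{Backward direction}

We first read a truth assignment off an arbitrary discrete Morse function $f$ on $K_\varphi$.

\begin{lemma}\label{lem:membrane}
For each variable $i$, there is a set $Z_i$ of triangles of $J_i$ whose boundary modulo $2$ is $E_i$, and none of which is paired with a tetrahedron.
\end{lemma}
\begin{proof}
Some set of triangles of $J_i$ has boundary $E_i$, for example the cone over $E_i$ with apex $p_x$.
Among these sets, choose $Z_i$ to minimize $\sum_{\tau\in Z_i}4^{f(\tau)}$.
Suppose that $\tau\in Z_i$ is paired with a tetrahedron $\sigma$, which necessarily lies in $J_i$.
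The other three facets of $\sigma$ have value at most $f(\tau)-1$.
Adding $\partial\sigma$ to $Z_i$ modulo $2$ then preserves the boundary and decreases the sum, a contradiction.
\end{proof}

Since $oy_i$ lies in the boundary of $Z_i$, the set $Z_i$ contains the triangle $o\,y_i\,p_{x_i}$ for one of the two literals $x_i$ of variable $i$.
We declare $x_i$ to be \emph{false}.
This defines a truth assignment.

\begin{lemma}\label{lem:threebackward}
If every assignment violates at least $\eta m$ clauses of $\varphi$, then $\mu(K_\varphi)>\eta m/20$.
\end{lemma}
\begin{proof}
Suppose that $f$ has at most $\eta m/20$ critical simplices.
Call variable $i$ \emph{spoiled} if $J_i$ or the disk of one of its literals contains a critical triangle.
Call clause $j$ \emph{spoiled} if $\Delta_{a_j}$ or $\Delta_{b_j}$ contains one.
Let $U$ be the set of clauses that are violated by the above assignment, are not spoiled, and contain no spoiled variable.
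Each critical triangle excludes at most five clauses, so $|U|\ge3\eta m/4$.

We now prune $U$.
As long as some variable occurs in a clause of $U$ but has no guard in $U$, \emph{discard} that variable and remove its clauses from $U$.
Let $r=\lceil\eta m/20\rceil$.
After at most $r$ discards,
\[
|U|\ge\tfrac34\eta m-5r\ge\tfrac12\eta m-5\ge\tfrac14\eta m .
\]
Suppose that $r$ variables have been discarded.
The expander has no edge between them and the current set $U$.
But $r|U|\ge\eta^2m^2/80>\lambda^2m^2$, which contradicts Lemma~\ref{lem:expander}.
So the pruning stops earlier, with $U\neq\emptyset$.

Let $I$ be the set of variables that occur in the final set $U$.
Each of them is unspoiled and has a guard in $U$.
Put
\[
Y=\{x_i:i\in I\}\cup\{a_j,b_j:j\in U\}.
\]
Let $L$ consist of the triangles of the sets $Z_i$ with $i\in I$ and of the disks $\Delta_x$ with $x\in Y$.
No triangle of $L$ is critical or paired with a tetrahedron.
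We check that $L$ is locked, by counting its triangles on each kind of edge.
\begin{itemize}
\item An edge created by attaching a disk lies in $0$ or $2$ triangles of $L$.
\item An edge of a path $\pi_y^i$ that is not in a ball is counted by~\eqref{eq:count}. If $y\notin Y$, the count is even. If $y\in Y$, the body $B_y^i$ is a single node of $Y$, because all literals of the clauses in $U$ are false. The count is then $3$.
\item An edge of $J_i$ outside the equator lies in an even number of triangles of $Z_i$. The disks in $L$ contribute only if $i\in I$ and the edge is $op_{x_i}$. In that case the edge also lies in the triangle $o\,y_i\,p_{x_i}$ of $Z_i$.
\item An edge of $E_i$ lies in two triangles of $\Delta_{b_j}$ for each guard $j\in U$ of $i$. If $i\notin I$, the count is even. If $i\in I$, there is such a guard, so the count is at least $2$.
\end{itemize}
Thus $L$ is locked, which contradicts Lemma~\ref{lem:locked}.
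\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
For $d=3$, combine Theorem~\ref{thm:pcp} with Lemmas~\ref{lem:threeforward} and~\ref{lem:threebackward}, recalling that $n=\Theta(m)$.
For $d>3$, attach a $d$-simplex to $K_\varphi$ at the vertex $o$.
It collapses to $o$, and it plays no role in the backward direction.
It adds fewer than $2^{d+1}$ simplices, and we may assume that $m\ge2^{d+1}$.
So one constant $\zeta$ serves all dimensions.
\end{proof}

\section{Conclusion and Discussion}\label{sec:end}

Assuming $\PP\neq\NP$, the best approximation ratio for \minmorse{} is $\Theta(n)$ in every fixed dimension $d\ge3$, and its exponent is $1$ in dimension $2$.
Together with the $O(n/\log n)$-approximation of~\cite{BR21}, this shows that dimension $2$ is strictly easier than dimension $3$, but only by a factor $n^{o(1)}$.
We end with two open questions.

\paragraph{The lower order term in dimension $2$.}
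We have not shown that the ratio $n/\log n$ is optimal.
Under ETH, the best ratio lies between $n/2^{O(\sqrt{\log n\log\log n})}$ and $O(n/\log n)$.
Our reduction loses a factor $M^{O(1)}$ in the size of the circuit and a factor $\nu^{O(s)}$ in the satisfiable case, where $\log n$ is about $s\log M$.
A different choice of $M$ and $s$ therefore cannot remove the square root.
Is there a better reduction, or an algorithm with ratio $n/\log^{\omega(1)}n$?

\paragraph{Restricted instances.}
Our complexes have a vertex of very high degree, and the circuits of Proposition~\ref{prop:list} are deep.
It would be interesting to know whether similar bounds hold for complexes of bounded degree, for complexes embedded in $\mathbb R^3$, or, in the case of $\MCS$, for monotone formulas.

\end{document}
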